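\documentclass[11pt]{scrartcl}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\abssec}[1]{\noindent\normalsize{\bfseries #1\quad}\ignorespaces}
\renewenvironment{abstract}{\abssec{Abstract}}{\par\vspace{.1in}}
\newenvironment{AMSMOS}{\abssec{AMS subject classification}}{\par\vspace{.1in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\LARGE Convergence of the virtual crack closure technique\\
for the computation of energy release rates\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

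\begin{abstract}
The virtual crack closure technique approximates the energy release rate of a crack by the product of the nodal forces at the crack front and the opening one element behind it. Both factors are evaluated where the finite element solution does not resolve the singularity. We prove that the method nevertheless converges with order almost one if the mesh near the front is a smooth image of a periodic mesh. The estimate holds pointwise along curved fronts, for Lagrange elements of any degree, for anisotropic materials, and for interface cracks. It rests on an exact identity involving a discrete dual singular function. In homogeneous isotropic materials the individual fracture modes converge as well if the mesh is symmetric. An example shows that no fixed number of regular element layers around the tip guarantees convergence.
\end{abstract}

\begin{AMSMOS}
65N30; 65N15; 74R10; 74S05
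\end{AMSMOS}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the energy release rate of a smooth, traction free crack in a linearly elastic body in $\R^d$, $d\in\{2,3\}$. Near an interior point of the crack front we use a chart in which the crack is $\Sigma:=\{x_1\le0,\ x_2=0\}$. If no volume forces act there, the displacement $u$ satisfies
\begin{align}\label{eq:pde}
  a(u,v):=(A\nabla u,\nabla v)=0
  \quad\text{for all $v\in V$ with compact support in $Q_1$,}
\end{align}
where $Q_R:=(-R,R)^d$, $V:=H^1(\R^d\setminus\Sigma)$, and $(\cdot,\cdot)$ is the $L^2$ scalar product. The coefficient $A$ contains the elasticity tensor and the chart, and it may jump across the plane $x_2=0$. When the crack is extended by the map $x\mapsto x+t\chi(x)\e_1$, $\chi\in C_0^\infty(Q_1)$, the potential energy decreases at the rate
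\begin{align}\label{eq:Gtheta}
  \cG(\chi):=(A\nabla u,\partial_1u\otimes\nabla\chi)
  -\tfrac12(\partial_1(\chi A)\nabla u,\nabla u),
\end{align}
see \cite{DestuynderDjaoua1981}. The energy release rate $G$ is the density of this functional on the front,
\begin{align}\label{eq:G}
  \cG(\chi)=G\,\chi(0)\quad\text{if }d=2,\qquad
  \cG(\chi)=\int G(t)\,\chi(t\e_3)\,\mathrm{d}t\quad\text{if }d=3.
\end{align}

Let now $u_h$ be a finite element approximation of $u$, computed with a bilinear form $a_h$ and with Lagrange elements of length $h$ in the directions $\e_1$ and $\e_3$. Denote by $\cN$ the set of nodes $p$ with $p_2=0$ and $0\le p_1<h$. These nodes open when the crack grows by one element. Let $\phi_p^+$ be the scalar basis function of $p$, cut off to zero for $x_2<0$. The nodal force $F_p=F_p(u_h)$ and the contribution $\gamma_p$ of the node are defined by
\begin{align}\label{eq:force}
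  F_p\cdot\xi:=-a_h(u_h,\xi\phi_p^+)\quad\text{for all vectors }\xi,\qquad
  \gamma_p:=\frac{F_p\cdot[u_h](p-h\e_1)}{2h^{d-1}},
\end{align}
where $[v]$ is the upper minus the lower trace of $v$ on $x_2=0$. The \emph{virtual crack closure technique} (VCCT) returns
\begin{align}\label{eq:vcct}
  G_h:=\sum_{p\in\cN}\gamma_p\quad\text{if }d=2,\qquad
  G_h(t):=\sum_{p\in\cN}\omega_p\,\gamma_{p+t\e_3},\ \ t\in h\Z,\quad\text{if }d=3.
\end{align}
The weights $\omega_p$ distribute the nodes over the points $t\e_3$ of the front. For bilinear and trilinear elements each sum consists of a single term. The method was introduced by Rybicki and Kanninen \cite{RybickiKanninen1977} as a discrete form of Irwin's closure integral \cite{Irwin1957}. It was extended to higher order elements in \cite{Raju1987} and to three dimensions in \cite{Shivakumar1988}. It is a standard tool for the delamination of composites and is part of the major commercial codes; see \cite{Krueger2004} for a survey.

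The usual derivation assumes that the state at the front does not change when the crack grows by one element. This does not show that $G_h\to G$. The finite element solution is least accurate at the front, and by scaling one has to expect that the relative errors of the two factors in $\gamma_p$ do not tend to zero. Reading $G_h$ as a difference quotient of discrete energies does not help either, since these energies have errors of order $h$ and are divided by $h$. The behavior under refinement has been studied by computations and by inserting the asymptotics of the exact fields, see \cite{RajuCrewsAminpour1988,DiStasioAyadi2019}, but we are not aware of a convergence proof.

Rigorous results are known for methods which integrate over a region of fixed size. We mention the extraction of stress intensity factors with dual singular functions \cite{BlumDobrowolski1982,BabuskaMiller1984,CostabelDaugeYosibash2004} and the analysis of an interaction integral method for curved fronts in \cite{GrossmanNegriLew2023}. Knees and Schr\"oder \cite{KneesSchroeder2013} prove rates for certain discrete energy release rates in the plane, also with contact, and derive conditions coupling the mesh size and the crack increment. For infinite lattices, energy relations at the tip can be obtained by Wiener--Hopf factorization \cite{Slepyan2002}. Our aim is an error estimate for the formula \eqref{eq:vcct} itself.

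To explain why the method works, recall that $\partial_1u$ is a dual singular function, or weight function \cite{Rice1972}. It solves the homogeneous problem, behaves like $r^{-1/2}$ in the distance $r$ to the front, and its reciprocity integral with $u$ gives $G$, see \cite{Sanders1960}. If the mesh is invariant under the translation by $h\e_1$, then the backward difference quotient of $u_h$ is a dual singular function of the \emph{discrete} problem. We show that the corresponding reciprocity integral is exactly the VCCT expression. It can be estimated without any pointwise information on $u-u_h$.

With $P_h:=\|u-u_h\|_{L^2(Q_1)}$ and any $\varepsilon>0$ we obtain in Section \ref{sec:total}
\begin{align*}
  |G-G_h|&\le c\,(h|\ln h|+P_h) &&\text{if }d=2,\\
  \max_{t\in h\Z,\ |t|\le1/8}|G(t)-G_h(t)|&\le c\,h^{-\varepsilon}(h+P_h) &&\text{if }d=3.
\end{align*}
The logarithm is absent if $A$ does not depend on $x_1$. The shape of the body, the loads, and the mesh outside $Q_1$ enter only through $P_h$ and the $H^1$-norms of $u$ and $u_h$. If the crack front is the strongest singularity of the problem and of its dual, the Aubin--Nitsche argument gives $P_h=O(h)$ on quasi-uniform meshes. The nodal values $G_h(t)$ then converge with almost the same order as the total energy.

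In practice the scalar product in \eqref{eq:force} is split into its components in order to separate the fracture modes. We justify this in Section \ref{sec:modes} under symmetry assumptions. The order is again almost one for flat cracks with a straight front. For curved cracks we prove the order $1/5-\varepsilon$, which we do not expect to be sharp. In Section \ref{sec:example} we show that a single additional node, a large but fixed number of elements away from the tip, can destroy the convergence. In particular, equal element lengths ahead of and behind the tip are not sufficient.

We do not treat points where the front meets the outer boundary, contact of the crack faces, or quarter-point elements. For interface cracks we consider only the total energy release rate, since the individual modes have in general no limit \cite{RajuCrewsAminpour1988}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
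\section{The crack problem and its discretization}

\subsection{Notation and assumptions}

Displacements take values in $\R^N$. We have $N=d$ in elasticity and $N=1$ in antiplane shear. All derivatives are taken separately in the two half spaces $\pm x_2>0$. We write $\cH^k$ for the functions which are of class $H^k$ in both of them, and $\|\cdot\|_{k,U}$ for the corresponding norm on $U$, omitting $U=\R^d$. Thus $V=\{v\in\cH^1:[v]=0\text{ for }x_1>0\}$. We set $r:=(x_1^2+x_2^2)^{1/2}$, $L:=|\ln h|$, and
\[
  Tv:=v(\cdot-h\e_1),\quad D^-:=\frac{1-T}h,\quad D^+:=\frac{T^{-1}-1}h,\quad
  D_3v:=\frac{v(\cdot+h\e_3)-v}h .
\]
Everything concerning $x_3$ is to be ignored for $d=2$. We make three assumptions.
\begin{itemize}
\item[(A1)] $A(x)$ is a symmetric linear map on $\R^{N\times d}$. In each half space $A$ and all its derivatives are bounded, and $a(v,v)\ge c_0\|\nabla v\|_0^2$ for all $v\in\cH^1$, with $c_0>0$.
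\item[(A2)] The mesh is a conforming, shape regular and quasi-uniform mesh of $\R^d$ of size $h$. It consists of affine copies of finitely many Lagrange elements whose spaces contain the linear polynomials. The plane $x_2=0$ and $\Sigma$ are unions of element faces. The mesh, with its nodes and local spaces, is invariant under the translations by $h\e_1$ and $h\e_3$.
\item[(A3)] $a_h(v,w)=(A_h\nabla v,\nabla w)$, where $A_h$ is symmetric and, for all $n\ge0$,
\[
  \|D_3^n(A_h-A)\|_{L^\infty}+\|D^-(A_h-A)\|_{L^\infty}\le c_nh .
\]
\end{itemize}
The actual coefficients and the actual mesh have to agree with these only in $Q_1$. For $d=3$ the weights are assumed to satisfy $|\omega_p|\le c$, $\omega_p=0$ for $|p_3|>ch$, and $\sum_{t\in h\Z}\omega_{p+t\e_3}=1$. The usual formulas for bricks with 8 and 20 nodes correspond to $\omega_p=\max\{0,1-|p_3|/h\}$.

Let $V_h$ be the space of finite element functions which are continuous off $\Sigma$. We assume that $u\in V$ satisfies \eqref{eq:pde}, that $u_h\in V_h$ satisfies
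\begin{align}\label{eq:fem}
  a_h(u_h,\varphi)=0\quad\text{for all $\varphi\in V_h$ with compact support in $Q_1$,}
\end{align}
and that $\|u\|_{1,Q_1}+\|u_h\|_{1,Q_1}\le M$. The generic constant $c$ may depend on $M$, on the constants in the assumptions, on $\varepsilon$, and on fixed radii, cut-off functions and orders of differentiation. In particular $P_h^2\le cP_h$. The mesh size is always sufficiently small.

Let us check that elasticity fits into this setting. If $\Phi$ is the smooth map from the reference coordinates to the body and $\mathbb{C}$ is the elasticity tensor, smooth on each side of the extended crack surface, then
\[
  A\xi:\xi'=|\det\nabla\Phi|\;\mathbb{C}(\Phi)\big(\xi(\nabla\Phi)^{-1}\big):\big(\xi'(\nabla\Phi)^{-1}\big).
\]
The two limits of $A$ at the origin satisfy (A1) by Korn's inequality in a half space. After rescaling a small neighborhood of the origin to $Q_2$, the coefficient is uniformly close to these limits and can be blended into them outside $Q_1$.

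Isoparametric elements replace $\Phi$ by $I_h\Phi$, where $I_h$ denotes nodal interpolation in each half space. Since $I_h$ commutes with $D^-$ and $D_3$, all such differences of $I_h\Phi-\Phi$ are $O(h)$ in $W^{1,\infty}$. This gives (A3) by the product rule for differences. Finally, the rate per unit physical area is $G$ divided by the surface Jacobian of $\Phi$. The same factor, up to $1+O(h)$, appears when $h^{d-1}$ in \eqref{eq:force} is replaced by the physical area.

\subsection{Regularity near the front}

We need no singular expansion in this section or the next. It suffices that $\nabla u$ has half a derivative in the sense of the norm
\[
  \|H\|_X:=\sup_{0<t\le1}\ \inf_{\tilde H\in\cH^1}
  \left(t^{-1/2}\|H-\tilde H\|_0+t^{1/2}\|\tilde H\|_1\right).
\]
Clearly $\|H\|_0\le\|H\|_X\le\|H\|_1$. Multiplication by bounded functions which are Lipschitz in each half space is bounded in $X$. So are translations parallel to the plane $x_2=0$ and averages of them. Choose $n$ with $2^{-n}\le h<2^{1-n}$. Taking differences of almost optimal functions $\tilde H$ for $t=1,\frac12,\dots,2^{-n}$, we can write every $H$ with $\|H\|_X\le1$ as
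\begin{align}\label{eq:dyadic}
  H=\sum_{k=0}^{n+1}H_k,\qquad \|H_k\|_0\le c2^{-k/2}\ \ (k\le n+1),\qquad
  \|H_k\|_1\le c2^{k/2}\ \ (k\le n).
\end{align}

\begin{lemma}\label{lem:X}
Let $\|H\|_X\le1$, $\|H'\|_X\le1$, $|t|\le h$, and $0<\rho\le1$. Then
\begin{align}
  \|H(\cdot+t\e_1)-H\|_0&\le ch^{1/2},\label{eq:X1}\\
  |(H(\cdot+t\e_1)-H,H')|&\le chL,\label{eq:X2}\\
  \|H\|_{0,\{r<\rho\}}&\le c\rho^{1/2}.\label{eq:X3}
\end{align}
\end{lemma}

\begin{proof}
Each piece in \eqref{eq:dyadic} satisfies $\|H_k(\cdot\pm t\e_1)-H_k\|_0\le ch2^{k/2}$, and summation gives \eqref{eq:X1}. For \eqref{eq:X2} we decompose both functions and move the difference to the factor with the smaller index. This yields the bound $ch\sum_{j,k\le n+1}2^{-|j-k|/2}\le chL$.

For \eqref{eq:X3} let $U_\rho:=\{r<\rho,\ x_2>0\}$, and let $m_\rho\in L^2(\R^{d-2})$ be the mean value of $H$ over the cross section of $U_\rho$. The Poincar\'e inequality in the cross section, applied to an almost optimal $\tilde H$ for $t=\rho$, gives $\|H-m_\rho\|_{0,U_\rho}\le c\rho^{1/2}$. Hence $\|m_{\rho/2}-m_\rho\|\le c\rho^{-1/2}$. Since $\|m_\rho\|\le c$ for $\rho\ge\frac12$, a geometric sum gives $\|m_\rho\|\le c\rho^{-1/2}$ and thus $\|H\|_{0,U_\rho}\le c\rho^{1/2}$. The lower half space is treated in the same way.
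\end{proof}

The next lemma uses one-sided translations in the energy, as in Savar\'e \cite{Savare1998}.

\begin{lemma}\label{lem:reg}
Let $g\in L^2$ and let $z\in V$ be the solution of
\begin{align}\label{eq:dual}
  a(z,v)+(z,v)=(H,\nabla v)+(g,v)\quad\forall v\in V.
\end{align}
For $0<t\le1$ set $\mathcal{K}(t,z):=\inf\{\|z-\tilde z\|_1+t\|\tilde z\|_2:\tilde z\in V\cap\cH^2\}$. Then
\begin{align}
  \mathcal{K}(t,z)&\le ct^{1/2}\left(\|H\|_1+\|g\|_0\right),\label{eq:reg1}\\
  \mathcal{K}(h,z)&\le ch^{1/2}\left(L\|H\|_X+\|g\|_0\right).\label{eq:reg2}
\end{align}
\end{lemma}

\begin{proof}
With $M_i:=\|H\|_i+\|g\|_0$ we show that
\begin{align}\label{eq:reg0}
  \mathcal{K}(t,z)\le c\,(tM_0M_1)^{1/2}.
\end{align}
This contains \eqref{eq:reg1}. It also gives \eqref{eq:reg2}: we apply \eqref{eq:reg0} separately to $g$ and to the pieces $H_0,\dots,H_n$ from \eqref{eq:dyadic}, and the bound $\|z\|_1\le cM_0$ to the last piece. The latter bound also proves \eqref{eq:reg0} if $tM_1>M_0$, so let $tM_1\le M_0$.

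For $\tau\in\R^d$ with $\tau_1\ge0$, $\tau_2=0$ and $|\tau|\le1$, the function $z_\tau:=z(\cdot+\tau)$ belongs to $V$. Since $z$ minimizes the quadratic energy $\mathcal{E}$ of \eqref{eq:dual}, we get
\begin{align*}
  c^{-1}\|z_\tau-z\|_1^2&\le\mathcal{E}(z_\tau)-\mathcal{E}(z)\\
  &=\tfrac12((A_{-\tau}-A)\nabla z,\nabla z)-(H_{-\tau}-H,\nabla z)-(g,z_\tau-z)
  \le c|\tau|M_0M_1 .
\end{align*}
Let $\vartheta$ be a smooth probability density on the plane $\tau_2=0$ with support in $\{\tau_1>0,\ |\tau|<1\}$, and put $\tilde v:=\int\vartheta(\tau)\,v(\cdot+t\tau)\,\mathrm{d}\tau$. For $j\ne2$ we have
\begin{align}\label{eq:moll}
  t\,\partial_j\tilde v=-\int\partial_j\vartheta(\tau)\,(v(\cdot+t\tau)-v)\,\mathrm{d}\tau .
\end{align}
Hence $\tilde z\in V$, and $\|z-\tilde z\|_1+t\|\tilde z\|_1+t\|\partial_j\tilde z\|_1\le c(tM_0M_1)^{1/2}$ for $j\ne2$.

It remains to estimate $\partial_2^2\tilde z$. By (A1) the matrix $A^{22}$, which multiplies $\partial_2^2z$ in the differential equation, is uniformly positive definite. In each half space we can therefore write
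\[
  \partial_2^2z=f+\sum_{j\ne2}\partial_j(C_j\nabla z),\qquad \|f\|_0\le cM_1,
\]
with bounded Lipschitz coefficients $C_j$. We mollify this equation and apply \eqref{eq:moll} to $v=C_j\nabla z$. This gives $t\|\partial_2^2\tilde z\|_0\le ctM_1+c(tM_0M_1)^{1/2}\le c(tM_0M_1)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:u}
For $\eta\in C_0^\infty(Q_1)$, $0<t\le1$ and $n\ge0$ we have
\[
  \mathcal{K}(t,\eta u)\le ct^{1/2},\qquad \|\nabla(\eta u)\|_X\le c,\qquad
  \|\eta\,\partial_3^nu\|_1\le c .
\]
The functional $\cG$ has the form \eqref{eq:G}. For $d=3$ the function $G$ is smooth, with $|G^{(n)}|\le c$ on $[-\frac12,\frac12]$.
\end{lemma}

\begin{proof}
The function $\eta u$ solves \eqref{eq:dual} with $H=A(u\otimes\nabla\eta)\in\cH^1$ and $g=\eta u-(A\nabla u)\nabla\eta$. So the first two bounds follow from \eqref{eq:reg1}. The third one follows by the method of difference quotients, because $V$ is invariant under translations in $x_3$.

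Away from the front, $u$ is smooth in each closed half space. If $\chi$ vanishes near the front, then $\chi\partial_1u\in V$, and integration by parts in $x_1$ gives $\cG(\chi)=a(u,\chi\partial_1u)=0$. Fix a smooth function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. If $\chi$ merely vanishes on the front, the functions $(1-\zeta(r/\rho))\chi$ have uniformly bounded gradients. Letting $\rho\to0$, we get again $\cG(\chi)=0$ by dominated convergence.

This proves \eqref{eq:G}, for $d=3$ with a distribution $G$. We take $\chi=\eta_0(x_1,x_2)\psi^{(n)}(x_3)$ with a cut-off function $\eta_0$ and integrate $n$ times by parts in $x_3$. This gives $|\langle G,\psi^{(n)}\rangle|\le c\|\psi\|_{C^1}$ for $\psi\in C_0^\infty(-\frac34,\frac34)$ and every $n$, which implies the last assertion.
\end{proof}

\subsection{Local finite element error estimates}

We follow Nitsche and Schatz \cite{NitscheSchatz1974}, with superapproximation as in \cite{DemlowGuzmanSchatz2011}. If $w$ belongs to the local space of an element $K$, then
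\begin{multline}\label{eq:super}
  h^{-1}\|(I_h-1)(\chi w)\|_{0,K}+\|\nabla(I_h-1)(\chi w)\|_{0,K}\\
  \le ch\left(\|\nabla\chi\|_{L^\infty(K)}\|\nabla w\|_{0,K}
  +\|\nabla^2\chi\|_{L^\infty(K)}\|w\|_{0,K}\right).
\end{multline}
To see this, subtract from $\chi$ its value at a point of $K$, and use the interpolation error estimate in $H^2(K)$ and an inverse inequality.

\begin{lemma}\label{lem:cacc}
Let $R<R'\le1$ and $w\in V_h$. If $|a(w,\varphi)|\le\delta\|\varphi\|_1$ for all $\varphi\in V_h$ with compact support in $Q_{R'}$, then $\|w\|_{1,Q_R}\le c(\delta+\|w\|_{0,Q_{R'}})$.
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(Q_{R'})$ be equal to one on $Q_R$, and set $Y:=\|\nabla(\eta w)\|_0+\|w\|_{0,Q_{R'}}$. The inverse inequality gives $\|\eta\|_{L^\infty(K)}\|\nabla w\|_{0,K}\le\|\nabla(\eta w)\|_{0,K}+c\|w\|_{0,K}$. Hence $\|(I_h-1)(\eta^2w)\|_1\le chY$ by \eqref{eq:super}. Testing with $I_h(\eta^2w)$ and using the inverse inequality once more, we find
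\[
  c_0\|\nabla(\eta w)\|_0^2\le a(\eta w,\eta w)\le a(w,\eta^2w)+c\|w\|_{0,Q_{R'}}^2
  \le c\,(\delta+\|w\|_{0,Q_{R'}})\,Y,
\]
and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:local}
For fixed $R<1$, $\kappa>0$ and $n\ge0$ we have
\begin{align}
  \|u-u_h\|_{1,Q_R}+\|\nabla u_h\|_{0,Q_R\cap\{r<\kappa h\}}&\le c\,(h^{1/2}+P_h),\label{eq:H1}\\
  \|D_3^nu_h\|_{1,Q_R}&\le c .\label{eq:tang}
\end{align}
\end{lemma}

\begin{proof}
Let $R<R'<1$. Since $I_h$ maps $V\cap\cH^2$ into $V_h$, Lemma \ref{lem:u} provides $v_h\in V_h$ with $\|u-v_h\|_{1,Q_{R'}}\le ch^{1/2}$. We have $a(u_h-v_h,\varphi)=a(u-v_h,\varphi)+(a-a_h)(u_h,\varphi)$, so Lemma \ref{lem:cacc} applies with $\delta=ch^{1/2}$. This bounds the first term in \eqref{eq:H1}. The bound for the second term follows with \eqref{eq:X3}.

We prove \eqref{eq:tang} by induction on $n$, for all $R<1$ at once. Let $w:=D_3^nu_h$ with $n\ge1$. By the induction hypothesis, $\|w\|_{0,Q_{R'}}+h\|\nabla w\|_{0,Q_{R'}}\le c$. From \eqref{eq:fem} we get $(D_3^n(A_h\nabla u_h),\nabla\varphi)=0$. By the product rule, $D_3^n(A_h\nabla u_h)$ differs from $A\nabla w$ by $(A_h-A)\nabla w$ and by terms with lower differences of $\nabla u_h$. All of these are bounded in $L^2(Q_{R'})$ by (A3). So Lemma \ref{lem:cacc} applies with $\delta=c$.
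\end{proof}

The error has almost twice this order when it is tested with functions that are as regular as $\nabla u$.

\begin{lemma}\label{lem:duality}
Let $H$ and $g$ be supported in $Q_R$, $R<1$, and let $e:=u-u_h$. Then
\[
  |(H,\nabla e)+(g,e)|\le c\,(hL+P_h)\left(\|H\|_X+\|g\|_0\right).
\]
The factor $L$ can be omitted if $\|H\|_X$ is replaced by $\|H\|_1$.
\end{lemma}

\begin{proof}
Assume $\|H\|_X+\|g\|_0=1$ and let $z$ solve \eqref{eq:dual}. Choose $R<R'<1$ and $\eta\in C_0^\infty(Q_{R'})$ with $\eta=1$ on $Q_R$. Testing \eqref{eq:dual} with $\eta e$ gives
\[
  (H,\nabla e)+(g,e)=a(e,\eta z)-(\Theta,\nabla e)+(A\nabla z,e\otimes\nabla\eta)+(z,\eta e),
\]
where $\Theta:=A(z\otimes\nabla\eta)$ satisfies $\|\Theta\|_1\le c$. The last two terms are $O(P_h)$.

By the trace theorem there is a function $y$ with compact support in $Q_{R'}$ and $\|y\|_2\le c$ such that $y=0$ and $A^{22}\partial_2y=-\Theta\e_2$ on both sides of the plane $x_2=0$. Then $(\Theta+A\nabla y)\e_2$ vanishes on this plane, and integration by parts shows that $(\Theta+A\nabla y,\nabla e)=O(P_h)$. Therefore
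\[
  (H,\nabla e)+(g,e)=a(e,\eta z+y)+O(P_h).
\]
By \eqref{eq:reg2} there is $\varphi=I_h(\eta\tilde z+y)\in V_h$ with $\|\eta z+y-\varphi\|_1\le ch^{1/2}L$. Moreover, $a(e,\varphi)=(a_h-a)(u_h,\varphi)=O(h)$. With \eqref{eq:H1} we conclude that
\[
  |a(e,\eta z+y)|\le c\,(h^{1/2}+P_h)\,h^{1/2}L+ch\le c\,(hL+P_h).
\]
For $H\in\cH^1$ we use \eqref{eq:reg1} instead of \eqref{eq:reg2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:total}The total energy release rate}

\subsection{A discrete dual singular function}

By (A2), $TV_h$ is the finite element space for the crack extended by one element, and
\[
  T^{-1}V_h\subset V_h\subset TV_h .
\]
Hence $D^+$ maps $V_h$ into itself, whereas $D^-$ does not. If $A_h$ is independent of $x_1$, then $D^-u_h$ satisfies the equations \eqref{eq:fem} near the front, but it jumps at the nodes in $\cN$. In this sense it is a discrete dual singular function. For $\chi\in C_0^\infty(Q_{1/2})$ and $v_h,w_h\in V_h$ we introduce the corresponding reciprocity integral
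\begin{align}\label{eq:B}
  B_h(v_h,w_h):=a_h\big(v_h,I_h(\chi D^-w_h)\big)+a_h\big(w_h,I_hD^+(\chi v_h)\big).
\end{align}

\begin{lemma}\label{lem:identity}
If $u_h$ and $w_h\in V_h$ both satisfy \eqref{eq:fem}, then
\[
  B_h(u_h,w_h)=\frac1h\sum_{p\in\cN}\chi(p)\,F_p(u_h)\cdot[w_h](p-h\e_1).
\]
\end{lemma}

\begin{proof}
The second term in \eqref{eq:B} vanishes since $I_hD^+(\chi u_h)=D^+I_h(\chi u_h)\in V_h$. If $\varphi\in TV_h$ is supported in $Q_{3/4}$, then $\varphi-\sum_{p\in\cN}[\varphi](p)\phi_p^+$ belongs to $V_h$. Hence \eqref{eq:fem} and \eqref{eq:force} give
\begin{align}\label{eq:residual}
  a_h(u_h,\varphi)=-\sum_{p\in\cN}F_p(u_h)\cdot[\varphi](p).
\end{align}
We take $\varphi=I_h(\chi D^-w_h)$. As $[w_h](p)=0$ for $p\in\cN$, its jump at $p$ is $-h^{-1}\chi(p)[w_h](p-h\e_1)$.
\end{proof}

Next we compare $B_h$ with $\cG$. No discrete equation is used in this step.

\begin{lemma}\label{lem:consistency}
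Let $\|\chi\|_{C^3}\le1$, let $v_h,w_h\in V_h$, and assume that
\[
  \beta:=h^{1/2}+\|u-v_h\|_{1,Q_{3/4}}+\|u-w_h\|_{1,Q_{3/4}}\le c .
\]
There are functionals $\Lambda_i(v)=(H_i,\nabla v)+(g_i,v)$, $i=1,2$, with data supported in $Q_{3/4}$ and $\|H_i\|_X+\|g_i\|_0\le c$, such that
\[
  |B_h(v_h,w_h)-2\cG(\chi)+\Lambda_1(u-v_h)+\Lambda_2(u-w_h)|\le c\,(hL+\beta^2).
\]
If $d=2$, $\partial_1A=0$ in $Q_1$, and $\chi$ is constant in $Q_{1/4}$, then $\|H_i\|_1\le c$ and $L$ can be omitted.
\end{lemma}

\begin{proof}
We first remove the interpolation from \eqref{eq:B}. Let
\[
  \varrho_1:=(I_h-1)(\chi D^-w_h),\qquad
  \varrho_2:=(I_h-1)\big((T^{-1}\chi)D^+v_h+(D^+\chi)v_h\big).
\]
By \eqref{eq:X1} and Lemma \ref{lem:u} we have $h\|D^-w_h\|_{1,Q_{2/3}}+h\|D^+v_h\|_{1,Q_{2/3}}\le c\beta$. So \eqref{eq:super} gives $h^{-1}\|\varrho_i\|_0+\|\varrho_i\|_1\le c\beta$, and consequently
\[
  a_h(v_h,\varrho_1)+a_h(w_h,\varrho_2)=a(u,\varrho_1+\varrho_2)+O(\beta^2).
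\]
The functions $\varrho_i$ do not jump for $x_1>h$. With $\zeta_h:=\zeta(r/h)$, where $\zeta$ is the function from the proof of Lemma \ref{lem:u}, we thus have $(1-\zeta_h)\varrho_i\in V$. Now \eqref{eq:pde} and \eqref{eq:X3} yield
\[
  |a(u,\varrho_i)|=|a(u,\zeta_h\varrho_i)|
  \le ch^{1/2}\left(\|\varrho_i\|_1+h^{-1}\|\varrho_i\|_0\right)\le c\beta^2 .
\]

Next we sum by parts. We have $(A\nabla w,D^+(\chi\nabla v))=-(D^-(A\nabla w),\chi\nabla v)$ and $D^-(A\nabla w)=AD^-\nabla w+(D^-A)T\nabla w$. Since $A$ is symmetric, the terms with $D^-\nabla w$ cancel in
\begin{align}\label{eq:J}
\begin{split}
  J_h(v,w)&:=a(v,\chi D^-w)+a(w,D^+(\chi v))\\
  &\phantom{:}=(A\nabla v,D^-w\otimes\nabla\chi)+(A\nabla w,D^+(v\otimes\nabla\chi))
  -(\chi(D^-A)T\nabla w,\nabla v).
\end{split}
\end{align}
In view of
\begin{align}\label{eq:average}
  D^\pm f=\int_0^1\partial_1f(\cdot\pm th\e_1)\,\mathrm{d}t
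\end{align}
we obtain $|J_h(v,w)|\le c\|v\|_{1,Q_{3/4}}\|w\|_{1,Q_{3/4}}$. The identity \eqref{eq:J} also holds with $A_h$ in place of $A$, and by (A3) this changes the value of $J_h(v_h,w_h)$ by $O(h)$. Altogether,
\begin{align*}
  B_h(v_h,w_h)&=J_h(v_h,w_h)+O(\beta^2)\\
  &=J_h(u,u)-J_h(u-v_h,u)-J_h(u,u-w_h)+O(\beta^2).
\end{align*}

We set $\Lambda_1:=J_h(\cdot,u)$ and $\Lambda_2:=J_h(u,\cdot)$. We insert \eqref{eq:average} into \eqref{eq:J} and move all translations to the factor containing $u$. Then $H_i$ and $g_i$ are sums of averaged translates of $u$ and $\nabla u$, multiplied by piecewise Lipschitz functions with support in $Q_{3/4}$. They are bounded in $X$ by Lemma \ref{lem:u}.

For $v=w=u$ both factors in each term of \eqref{eq:J} are of this type. By \eqref{eq:X2} we can drop the translations at the cost of $O(hL)$. With $D^-A=\partial_1A+O(h)$ we get
\[
  J_h(u,u)=2(A\nabla u,\partial_1u\otimes\nabla\chi)+(A\nabla u,u\otimes\nabla\partial_1\chi)
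  -(\chi\,\partial_1A\,\nabla u,\nabla u)+O(hL).
\]
Since $a(u,u\,\partial_1\chi)=0$, the second term equals $-(\partial_1\chi\,A\nabla u,\nabla u)$. Hence $J_h(u,u)=2\cG(\chi)+O(hL)$.

In the special case, the third term in \eqref{eq:J} vanishes. The other two involve $u$ only in $Q_{3/4}\setminus Q_{1/8}$, where it is bounded in $\cH^2$. So $X$ can be replaced by $\cH^1$, and dropping the translations costs $O(h)$.
\end{proof}

We combine Lemmas \ref{lem:identity} and \ref{lem:consistency} for $v_h=w_h=u_h$. We estimate $\beta$ by \eqref{eq:H1} and the functionals $\Lambda_i$ by Lemma \ref{lem:duality}. This gives the following result.

\begin{corollary}\label{cor:averaged}
For all $\chi\in C_0^\infty(Q_{1/2})$ we have
\[
  \Big|h^{d-2}\sum_{p\in\cN}\chi(p)\gamma_p-\cG(\chi)\Big|\le c\,(hL+P_h)\|\chi\|_{C^3}.
\]
The factor $L$ can be omitted in the special case of Lemma \ref{lem:consistency}.
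\end{corollary}

\subsection{The two-dimensional case}

\begin{theorem}\label{thm:2d}
Let $d=2$ and assume (A1)--(A3). Then
\[
  |G-G_h|\le c\left(h|\ln h|+\|u-u_h\|_{0,Q_1}\right).
\]
The logarithm can be omitted if $\partial_1A=0$ in $Q_1$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:averaged} with a function $\chi$ which is equal to one in $Q_{1/4}$.
\end{proof}

The same proof covers the two-step closure method, in which the crack is actually extended. Let $u_h$ and $u_h^+$ minimize the same potential energy $\Pi$ on the same mesh, before and after the nodes in $\cN$ are released. Since $\Pi$ is quadratic, \eqref{eq:residual} gives
\[
  G_h^+:=\frac{\Pi(u_h)-\Pi(u_h^+)}h=-\frac{\Pi'(u_h)(u_h^+-u_h)}{2h}
  =\frac1{2h}\sum_{p\in\cN}F_p(u_h)\cdot[u_h^+](p).
\]

\begin{corollary}
Let $d=2$. Assume that in $Q_2$ the mesh is as in (A2), no loads act, $A_h=A$ is independent of $x_1$, and the $H^1$-norms of $u$ and $u_h^+$ are at most $M$. Then
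\[
  |G-G_h^+|\le c\left(h+\|u-u_h\|_{0,Q_2}+\|u-u_h^+\|_{0,Q_2}\right).
\]
\end{corollary}

\begin{proof}
The function $w_h:=T^{-1}u_h^+$ belongs to $V_h$ in $Q_1$ and satisfies \eqref{eq:fem}. Moreover, $\|u-w_h\|_{0,Q_1}\le\|u-u_h^+\|_{0,Q_2}+ch$. With $\chi$ as in the last proof, Lemma \ref{lem:identity} gives $2G_h^+=B_h(u_h,w_h)$. We conclude with Lemma \ref{lem:consistency}, applying Lemmas \ref{lem:local} and \ref{lem:duality} to both $u_h$ and $w_h$.
\end{proof}

The structured zone is also allowed to shrink. To see this we use the scaling
\begin{align}\label{eq:scaling}
  \hat v(x):=\rho^{-1/2}v(\rho x),\qquad \hat A(x):=A(\rho x),\qquad
  \hat A_h(x):=A_h(\rho x),\qquad \hat h:=h/\rho,
\end{align}
with $\rho\le1$. In both dimensions it preserves (A1)--(A3) with their constants, the numbers $\gamma_p$, and the value of $G$ at the origin. These quantities do not change either when constants are added to $u$ or $u_h$.

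\begin{corollary}\label{cor:patch}
Let $d=2$, let $m$ be large, and let $mh\le\frac12$. Assume (A1), but (A2) and (A3) only in $Q_{mh}$. If $\|\nabla(u-u_h)\|_{0,Q_{mh}}\le ch^{1/2}$, then $|G-G_h|\le cm^{-1/2}$.
\end{corollary}

\begin{proof}
Take $\rho=mh$ in \eqref{eq:scaling}, and subtract from $\hat u$ and $\hat u_h$ their mean values over $Q_1$. By \eqref{eq:X3} and the Poincar\'e inequality in $Q_1\setminus\Sigma$ we have $\|\hat u\|_{1,Q_1}\le c$ and $\|\hat u-\hat u_h\|_{1,Q_1}\le cm^{-1/2}$. Now apply Theorem \ref{thm:2d} with $\hat h=1/m$.
\end{proof}

\subsection{Pointwise estimates along the front}

For $d=3$, Corollary \ref{cor:averaged} controls only smooth averages of $G_h$. We pass to nodal values by means of the discrete smoothness \eqref{eq:tang}.

\begin{lemma}\label{lem:fourier}
Let $y(t)$, $t\in h\Z\cap[-\frac14,\frac14]$, be elements of a Hilbert space, and let $D$ be the forward difference quotient in $t$. Assume that $\|D^ny\|\le c_nh^{-2}$ for all $n\ge0$ and that, for some $\delta\ge h$,
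\[
  \Big\|h\sum_t\psi(t)y(t)\Big\|\le\delta\|\psi\|_{C^3}
  \quad\forall\psi\in C_0^\infty(-\tfrac14,\tfrac14).
\]
Then $\|y(t)\|+\|Dy(t)\|\le ch^{-\varepsilon}\delta$ for $|t|\le\frac18$ and every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_0^\infty(-\frac14,\frac14)$ with $\psi=1$ on $[-\frac16,\frac16]$, and let $Y(\xi):=h\sum_t\psi(t)\mathrm{e}^{-\mathrm{i}\xi t}y(t)$ for $|\xi|\le\pi/h$. The second assumption gives $\|Y(\xi)\|\le c\delta(1+|\xi|)^3$. The first one and summation by parts give $\|Y(\xi)\|\le ch^{-2}|\xi|^{-n}$. We split the Fourier inversion integral at $|\xi|=\lambda:=h^{-\varepsilon/5}$ and obtain, for $n\ge3$,
\[
  \|y(t)\|+\|Dy(t)\|\le\int_{|\xi|\le\pi/h}(1+|\xi|)\|Y(\xi)\|\,\mathrm{d}\xi
  \le c\delta\lambda^5+ch^{-2}\lambda^{2-n}.
\]
For large $n$ the last term is at most $ch$.
\end{proof}

We also need bounds for the two factors in $\gamma_p$. For $v_h\in V_h$, $p\in\cN$ and $U_p:=p+Q_{ch}$ we have
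\begin{align}\label{eq:nodal}
  |F_p(v_h)|\le ch^{d/2-1}\|A_h\nabla v_h\|_{0,U_p},\qquad
  |[v_h](p-h\e_1)|\le ch^{1-d/2}\|\nabla v_h\|_{0,U_p}.
\end{align}
The first bound is the Cauchy--Schwarz inequality. For the second one we integrate $\nabla v_h$ along a path of length $O(h)$ around the front and use an inverse inequality.

\begin{theorem}\label{thm:3d}
Let $d=3$ and assume (A1)--(A3). Then, for every $\varepsilon>0$,
\[
  \max_{t\in h\Z,\ |t|\le1/8}|G(t)-G_h(t)|\le ch^{-\varepsilon}\left(h+\|u-u_h\|_{0,Q_1}\right).
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:fourier} to $y=G_h-G$. The differences of $t\mapsto F_{p+t\e_3}$ are the forces computed from $D_3^k(A_h\nabla u_h)$, and the differences of the openings are the openings of $D_3^ku_h$. Hence the product rule, \eqref{eq:nodal} and \eqref{eq:tang} give $|D^nG_h|\le c_nh^{-2}$. The differences of $G$ are bounded by Lemma \ref{lem:u}.

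Let $\|\psi\|_{C^3}\le1$. By the properties of the weights,
\[
  h\sum_t\psi(t)G_h(t)=h\sum_{p\in\cN}\gamma_p\sum_t\psi(t)\,\omega_{p-t\e_3}
  =h\sum_{p\in\cN,\ |p_3|<1/3}\gamma_p\,\big(\psi(p_3)+O(h)\big).
\]
From \eqref{eq:nodal} and \eqref{eq:H1} we get
\[
  h^2\sum_{p\in\cN,\ |p_3|<1/3}|\gamma_p|\le c\|\nabla u_h\|_{0,Q_{1/2}\cap\{r<ch\}}^2\le c\,(h+P_h).
\]
Corollary \ref{cor:averaged} with $\chi=\eta_0(x_1,x_2)\psi(x_3)$ now shows that $h\sum_t\psi(t)G_h(t)=\int\psi G+O(hL+P_h)$. The integral differs from $h\sum_t\psi(t)G(t)$ by $O(h)$. So we can take $\delta=c(hL+P_h)$, and $L$ is absorbed by changing $\varepsilon$.
\end{proof}

For later use we record two further consequences of Lemma \ref{lem:fourier}.

\begin{lemma}\label{lem:small}
For $d\in\{2,3\}$, $h\le\rho\le\frac14$ and fixed $\kappa\ge1$ we have
\begin{align}
  \|\nabla(u-u_h)\|_{0,Q_\rho}&\le ch^{-\varepsilon}\rho^{(d-2)/2}(h^{1/2}+P_h),\label{eq:small1}\\
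  \|\nabla u_h\|_{0,Q_{\kappa h}}+\|\nabla D_3u_h\|_{0,Q_{\kappa h}}
  &\le ch^{-\varepsilon}h^{(d-2)/2}(h^{1/2}+P_h).\label{eq:small2}
\end{align}
\end{lemma}

\begin{proof}
For $d=2$ this is \eqref{eq:H1}. For $d=3$ let $y(t):=\nabla(u-u_h)(\cdot+t\e_3)\in L^2(Q_\rho)$. All differences of $y$ are bounded by \eqref{eq:tang} and Lemma \ref{lem:u}. Each point lies in at most $c\rho/h$ of the cubes $Q_\rho+t\e_3$, so $h\sum_t\|y(t)\|^2\le c\rho(h^{1/2}+P_h)^2$ by \eqref{eq:H1}. Thus Lemma \ref{lem:fourier} applies with $\delta=c\rho^{1/2}(h^{1/2}+P_h)$. For \eqref{eq:small2} we argue in the same way with $y(t):=\nabla u_h(\cdot+t\e_3)\in L^2(Q_{\kappa h})$ and the second term in \eqref{eq:H1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:modes}Separation of the fracture modes}

Let $N=d$. In this section all release rates are evaluated at the origin, and we write $G\langle v\rangle$ and $G_h\langle v_h\rangle$ to indicate the displacement. Let $G_h^{(i)}$ be obtained from $G_h$ by keeping in \eqref{eq:force} only the product of the $i$-th components. For $i=2,1,3$ these numbers are used as approximations of the rates in modes I, II and III, respectively.

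For $2\le i\le d$ let $S_i$ be the reflection which changes the sign of $x_i$, and set $(\cR_iv)(x):=S_iv(S_ix)$. We add two assumptions.
\begin{itemize}
\item[(A4)] The mesh, with its nodes and local spaces, is invariant under the reflections $S_i$, and $2p_3\in h\Z$ for all $p\in\cN$. The coefficient $A$ is continuous at the origin, and the form $a^0$ with the constant coefficient $A(0)$ satisfies $a^0(\cR_iv,\cR_iw)=a^0(v,w)$.
\item[(A5)] There is a solution $s$ of \eqref{eq:pde} for the form $a^0$, independent of $x_3$ and homogeneous of degree $\frac12$, such that $|u(x)-u(0)-s(x)|\le c|x|$ near the origin.
\end{itemize}
Assumption (A4) covers bricks with 8, 20 or 27 nodes in an isotropic material if $\nabla\Phi(0)$ is diagonal. After a rotation of the body this means that the mesh lines are orthogonal at the point considered.

Assumption (A5) holds for smooth cracks in a homogeneous material. Indeed, by \cite{CostabelDaugeDuduchava2003} the displacement is then a sum of terms $r^{k+1/2}\psi_k(x_3,\theta)$, $k\ge0$, with smooth functions $\psi_k$ of $x_3$ and the polar angle $\theta$, up to a remainder of any prescribed smoothness.

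As is customary for the $J$-integral \cite{Bui1983}, we separate the modes by the projections
\[
  \Pi_2:=\tfrac12(1+\cR_2),\qquad \Pi_1:=\tfrac14(1-\cR_2)(1+\cR_3),\qquad
  \Pi_3:=\tfrac14(1-\cR_2)(1-\cR_3),
\]
with $\cR_3:=1$ for $d=2$. The exact modal rates are $G^{(i)}:=G\langle\Pi_is\rangle$. Consider an isotropic material with shear modulus $\mu$ and Poisson ratio $\nu$, in plane strain or in three dimensions. Per unit physical area, $G^{(2)}$, $G^{(1)}$ and $G^{(3)}$ are then Irwin's expressions $(1-\nu)K_{\mathrm I}^2/(2\mu)$, $(1-\nu)K_{\mathrm{II}}^2/(2\mu)$ and $K_{\mathrm{III}}^2/(2\mu)$ in the stress intensity factors.

\begin{theorem}\label{thm:flat}
Assume (A1)--(A5) and $A_h=A=A(0)$. Then, for $1\le i\le d$ and every $\varepsilon>0$,
\[
  |G^{(i)}-G_h^{(i)}|\le ch^{-\varepsilon}\left(h+\|u-u_h\|_{0,Q_1}\right).
\]
\end{theorem}

\begin{proof}
The functions $\Pi_iu$ and $\Pi_iu_h$ satisfy \eqref{eq:pde} and \eqref{eq:fem}. By Theorems \ref{thm:2d} and \ref{thm:3d}, the difference $G\langle\Pi_iu\rangle-G_h\langle\Pi_iu_h\rangle$ obeys the asserted bound. We identify its two terms.

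By (A5) and the Caccioppoli inequality, the function $u-u(0)$, rescaled by \eqref{eq:scaling}, tends to $s$ in $H^1(Q_1\setminus\Sigma)$ as $\rho\to0$. The quadratic form $G\langle\cdot\rangle$ is scale invariant, and by Lemma \ref{lem:u} it is bounded on the solutions of \eqref{eq:pde}. Hence $G\langle\Pi_iu\rangle=G^{(i)}$.

Testing \eqref{eq:fem} with the full basis function of $p$ shows that the forces computed from the two half spaces are opposite. Therefore
\begin{align*}
  F_p(\cR_2u_h)&=-S_2F_p(u_h), & [\cR_2u_h](x)&=-S_2[u_h](x),\\
  F_p(\cR_3u_h)&=S_3F_{S_3p}(u_h), & [\cR_3u_h](x)&=S_3[u_h](S_3x).
\end{align*}
So $\frac12(1+\cR_2)$ retains exactly the second components of the forces and openings, and $\frac12(1-\cR_2)$ retains the others. This proves $G_h\langle\Pi_iu_h\rangle=G_h^{(i)}$ if $i=2$ or $d=2$.

In the remaining cases the same identity would hold if $S_3p$ were equal to $p$. By (A4), the node $S_3p$ is a translate of $p$ by a bounded integer multiple of $h\e_3$ whenever $\omega_p\ne0$. According to \eqref{eq:nodal} and \eqref{eq:small2}, replacing $S_3p$ by $p$ causes an error of at most
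\[
  ch^{-2}\,h\,\|\nabla D_3u_h\|_{0,Q_{ch}}\|\nabla u_h\|_{0,Q_{ch}}\le ch^{-2\varepsilon}(h+P_h).
\]
Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

For a curved crack the symmetry holds only at the origin. We reduce this case to the previous one by freezing the coefficient on an intermediate scale.

\begin{theorem}\label{thm:curved}
Assume (A1)--(A5) and $\|u-u_h\|_{0,Q_1}\le ch^{1/2}$. Then, for $1\le i\le d$ and every $\varepsilon>0$,
\[
  |G^{(i)}-G_h^{(i)}|\le ch^{1/5-\varepsilon}.
\]
\end{theorem}

\begin{proof}
We may assume $u(0)=0$ and $\varepsilon<\frac15$. We use \eqref{eq:scaling} with $\rho=h^{3/5}$, so that $\hat h=h^{2/5}$. By (A5) we have $\|\hat u-s\|_{0,Q_3}\le c\rho^{1/2}$, and then $\|\hat u\|_{1,Q_2}\le c$ by the Caccioppoli inequality. After adding a constant to $\hat u_h$, the Poincar\'e inequality and \eqref{eq:small1} give
\[
  \|\hat u-\hat u_h\|_{1,Q_2}\le c\rho^{(1-d)/2}\|\nabla(u-u_h)\|_{0,Q_{2\rho}}
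  \le ch^{-\varepsilon}\hat h^{1/2}=ch^{1/5-\varepsilon}.
\]
The form $a^0$ inherits (A1) from $a$ by scaling. Let $W$ be the space of rescaled finite element functions with support in $Q_2$, and define $z_h\in W$ by
\[
  a^0(\hat u_h+z_h,\varphi)=0\quad\forall\varphi\in W.
\]
Since $|\hat A_h-A(0)|\le c\rho$ in $Q_2$, we get $\|z_h\|_1\le c\rho$ from \eqref{eq:fem}. Hence $w_h:=\hat u_h+z_h$ satisfies $\|w_h\|_{1,Q_1}\le c$ and $\|s-w_h\|_{0,Q_1}\le ch^{1/5-\varepsilon}$. We apply Theorem \ref{thm:flat} to $s$ and $w_h$. It shows that the $i$-th modal value of $w_h$, computed with $a^0$, differs from $G^{(i)}$ by at most $ch^{1/5-2\varepsilon}$.

It remains to compare this value with $G_h^{(i)}$, which is the modal value of $\hat u_h$ computed with $\hat A_h$. By \eqref{eq:small2} we have $Y:=\|\nabla\hat u_h\|_{0,Q_{c\hat h}}\le ch^{-\varepsilon}\hat h^{(d-1)/2}$. Both $\nabla w_h-\nabla\hat u_h$ and $A(0)\nabla w_h-\hat A_h\nabla\hat u_h$ are $O(\rho)$ in $L^2(Q_1)$. By \eqref{eq:nodal} the two modal values therefore differ by at most
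\[
  c\hat h^{1-d}(\rho Y+\rho^2)\le ch^{-\varepsilon}\rho/\hat h=ch^{1/5-\varepsilon}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:example}An example of non-convergence}

Corollary \ref{cor:patch} gives convergence if the number $m$ of regular layers around the tip tends to infinity. We show that this condition cannot be dropped. Consider antiplane shear, that is $d=2$, $N=1$ and $A_h=A=1$, in the domain $Q_1\setminus\Sigma$. We prescribe the Neumann data of
\[
  u=r^{1/2}\sin(\theta/2)=\operatorname{Im}\sqrt{x_1+\mathrm{i}x_2}
\]
and normalize all solutions to mean value zero.

For $1/h\in\mathbb{N}$ we divide $Q_1$ into squares of side $h$, cut each square along the diagonal of slope one, and use linear elements. This mesh satisfies (A2), and we denote its space by $V_h$. Now we cut the single square $C:=[0,h]\times[mh,(m+1)h]$ along its second diagonal as well, which adds one node. Let $\tilde u_h$ be the Galerkin solution on the modified mesh, and let $\tilde G_h$ be its VCCT value.

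\begin{theorem}
For every sufficiently large fixed integer $m$ we have $\|u-\tilde u_h\|_{1,Q_1}\le ch^{1/2}$, but
\[
  \liminf_{h\to0}\tilde G_h\ge G+\frac1{100\,m^4}.
\]
\end{theorem}

\begin{proof}
Let $(m+2)h\le\frac18$. The constants in this proof do not depend on $m$. Write $\tilde u_h=w_h+\alpha b$, where $w_h\in V_h$ and $b$ is the hat function of the new node. C\'ea's lemma and the standard estimate $\|\nabla(u-I_hu)\|_{0,Q_1}\le ch^{1/2}$ on the unmodified mesh give the first assertion. By scaling we also have $|\alpha|\le c\|\nabla(\tilde u_h-I_hu)\|_{0,C}\le ch^{1/2}$, and hence $\|u-w_h\|_{1,Q_1}\le ch^{1/2}$.

Let $\ell(v):=v_{00}+v_{11}-v_{10}-v_{01}$ be the mixed difference of the values at the corners of $C$, and let $\ell_\pm$ be the same functional for $C\pm h\e_1$. A direct computation gives $a(b,b)=4$ and $a(\varphi,b)=\ell(\varphi)$ for $\varphi\in V_h$. Thus $\alpha=-\frac14\ell(w_h)$ and
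\begin{align}\label{eq:defect}
  a(w_h,\varphi)=\tfrac14\ell(w_h)\ell(\varphi)
  \quad\text{for all $\varphi\in V_h$ with compact support in $Q_1$.}
\end{align}
The functions $w_h$ and $\tilde u_h$ coincide near the tip. We repeat the proof of Lemma \ref{lem:identity} with \eqref{eq:defect} in place of \eqref{eq:fem} and with $\chi=1$ in $Q_{1/4}$. Since $\ell(D^-w_h+D^+w_h)=h^{-1}(\ell_+-\ell_-)(w_h)$, we obtain
\[
  B_h(w_h,w_h)=2\tilde G_h+\frac1{4h}\,\ell(w_h)\,(\ell_+-\ell_-)(w_h).
\]
By Lemma \ref{lem:consistency} the left hand side is $2G+O(h^{1/2})$. We pass to the unit lattice by setting $W(x):=h^{-1/2}w_h(hx)$, and we keep the notation $\ell$, $\ell_\pm$. Then
\begin{align}\label{eq:bias}
  \tilde G_h=G-\tfrac18\,\ell(W)\,(\ell_+-\ell_-)(W)+O(h^{1/2}),
\end{align}
and we have $\|\nabla(W-u)\|_{0,Q_{1/h}}\le c$ and $|\ell(W)|\le c$.

Let $\Gamma$ be the finite element function of finite energy on the uncracked plane which satisfies $(\nabla\Gamma,\nabla\varphi)=\ell(\varphi)$ for all such functions $\varphi$. It is unique up to a constant. From $\ell(\varphi)^2\le2\|\nabla\varphi\|_0^2$ we get $0\le\ell(\Gamma)=\|\nabla\Gamma\|_0^2\le2$. Symmetry and translation invariance of the bilinear form imply $\ell_+(\Gamma)=\ell_-(\Gamma)$. The function $Z:=W-\frac14\ell(W)\Gamma$ therefore satisfies
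\[
  (\ell_+-\ell_-)(W)=(\ell_+-\ell_-)(Z),\qquad \ell(W)=\sigma\,\ell(Z),\qquad
  \sigma:=\frac1{1-\ell(\Gamma)/4}\in[1,2].
\]

Let $U:=(-\frac12,\frac12)\times(\frac12,\frac32)$. By \eqref{eq:defect}, $Z$ solves the five-point Laplace equation in $mU$, and $\|\nabla(Z-u)\|_{0,mU}\le c$. Up to additive constants, the discrete harmonic functions $m^{-1/2}Z(m\,\cdot)$ thus tend to $u$ in $H^1(U)$ as $m\to\infty$, uniformly in $h$. By the interior estimates of Courant, Friedrichs and Lewy \cite{CourantFriedrichsLewy1928}, their difference quotients of every order converge locally uniformly to the derivatives of $u$. We have $\partial_1\partial_2u(0,1)=1/(4\sqrt2)$ and $\partial_1^2\partial_2u(0,1)=-3/(8\sqrt2)$, and so
\[
  \ell(Z)=\frac{1+o(1)}{4\sqrt2}\,m^{-3/2},\qquad
  (\ell_+-\ell_-)(Z)=-\frac{3+o(1)}{4\sqrt2}\,m^{-5/2}.
\]
Here $o(1)$ refers to $m\to\infty$ and is uniform in $h$. Inserting this into \eqref{eq:bias} gives
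\[
  \tilde G_h=G+\frac{3\sigma+o(1)}{256}\,m^{-4}+O(h^{1/2}).
\]
Since $3\sigma/256>1/100$, the theorem is proved.
\end{proof}

\end{document}
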